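\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\vac}{{\bf e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{{\rm End}}
\newcommand{\Note}{\underbar{Note}{\hskip 0.1in}}
\title{Perturbations of Twisted Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
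\begin{document}

\begin{abstract}
We consider large non-normal band matrices whose diagonals sample
continuous complex functions, perturbed by small independent random
entries inside the band. We show that the limiting distribution of the
eigenvalues is the average of those of the Toeplitz matrices obtained by
freezing the coefficients. The noise may have any non-degenerate law with
a logarithmic moment, and its size may tend to zero at any subexponential
rate. An explicit example shows that no exponential rate can be allowed.
This settles a conjecture of Giandinoto and Shapiro. For analytic
coefficients we obtain the same limit when no noise is added but the
sampling points are random.
\end{abstract}

\maketitle

\section{Introduction}

If the diagonals of a large Hermitian band matrix vary slowly, one finds
the distribution of its eigenvalues by freezing the coefficients at each
point and averaging. For non-normal matrices this rule can be completely
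wrong. We show that an extremely small amount of noise in the entries
restores it, and we determine how small that amount may be.

Fix $p,q\geq 1$, put $d:=p+q$, and let $\cL$ be the space of Laurent
polynomials $h(\zeta)=\sum_{k=-q}^p h_k\zeta^k$, with the norm
$|h|:=\max|h_k|$. Given $h^1,\dots,h^n\in\cL$ we define an $n\times n$
band matrix by
\[
T[h^1,\dots,h^n]_{i,j}:=h^{\min(i,j)}_{i-j}.
\]
The twisted Toeplitz matrix with continuous symbol $a:[0,1]\to\cL$ is
\[
T_n(a):=T[a(1/n),a(2/n),\dots,a(1)].
\]
The eigenvalue distribution of a matrix is the probability measure giving
equal mass to its eigenvalues, counted with algebraic multiplicity. For a
constant symbol $h$, Schmidt and Spitzer \cite{SS} found the limiting
spectrum of $T_n(h)$, and Hirschman \cite{Hi} proved that the eigenvalue
distributions converge to a measure $\mu_h$. The rule above predicts that
in general the limit is
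\begin{equation}\label{mu}
\mu_a:=\int_0^1\mu_{a(x)}\,\rmd x .
\end{equation}
This goes back to Kac, Murdock and Szeg\H{o} \cite{KMS} in the Hermitian
case, and is known for recurrence relations whose polynomials have real
interlacing zeros \cite{KVA,KR}. For complex symbols $\mu_a$ typically has
two-dimensional support, whereas in computed examples the eigenvalues of
$T_n(a)$ lie near curves; see \cite{BLM,GS}.

Random perturbations of all $n^2$ entries have been studied for Jordan
matrices \cite{DH}, Toeplitz matrices \cite{SV} and twisted Toeplitz
matrices \cite{BPZ,No}. They lead to a different limit, the distribution
of the values of the symbol. Noise of fixed size inside the band is
treated in \cite{GK} for stationary Jacobi matrices. Giandinoto and
Shapiro \cite[Conjecture 4.1]{GS} conjectured that (\ref{mu}) is the limit
if one adds independent noise of finite variance and size $\sigma_n\to0$
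to the entries inside the band. They state the tridiagonal case as a
theorem. However, their argument controls the determinant only outside the
union of the frozen spectra, and its last step takes that set to have zero
area. The main difficulty arises when the area is positive, and we make no
use of their theorem.

In Section~\ref{random} we prove the conjecture whenever
$\sigma_n^{1/n}\to1$. The result holds for all band widths and all
continuous symbols, and the noise may be discrete and unbounded. In
Section~\ref{small} we give one symbol for which the conjecture fails
whenever $\sigma_n^{1/n}\not\to1$. The condition is therefore necessary
and sufficient, and must be added to \cite[Theorem 1.1]{GS}.
Section~\ref{sampling} concerns the second model of \cite{GS}, in which
only the sampling points are random. We prove that (\ref{mu}) is again the
limit, for every analytic symbol.

\section{Random perturbations}\label{random}

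Let $\xi$ be a complex random variable which is not almost surely constant
and satisfies
\begin{equation}\label{moment}
\E\log(1+|\xi|)<\infty .
\end{equation}
Let $X_n$ be the $n\times n$ matrix whose entries with $-q\leq i-j\leq p$
are independent copies of $\xi$, the others being zero.

\begin{theorem}\label{main}
Let $a:[0,1]\to\cL$ be continuous and let $\sigma_n>0$ satisfy
\begin{equation}\label{size}
\sigma_n\to0,\qquad n^{-1}\log\sigma_n\to0 .
\end{equation}
Then the eigenvalue distribution of $T_n(a)+\sigma_nX_n$ converges weakly,
in probability, to $\mu_a$.
\end{theorem}

The extreme coefficients $a_p$ and $a_{-q}$ are allowed to vanish. For
$p=q=1$ we obtain the formula of \cite{KVA} with complex coefficients.

\begin{corollary}\label{tri}
If $p=q=1$, the limit in Theorem~\ref{main} is the average over
$x\in[0,1]$ of the arcsine measures on the segments with end points
$a_0(x)\pm2\sqrt{a_1(x)a_{-1}(x)}$.
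\end{corollary}

The proof writes the characteristic polynomial as a product of transfer
matrices. The product is easy to estimate on stretches where the spectral
parameter avoids the frozen spectra. On the other stretches we use only
the fact that a monic polynomial cannot be very small on a large set. The
noise serves to join these estimates together.

\subsection{The Grushin problem}

Write the points of $\C^d$ as $(s_0,\dots,s_{p-1};u_0,\dots,u_{q-1})$. For
$z\in\C$ and $h\in\cL$ with $h_{-q}\neq0$, let $t(h,z)$ be the linear map
sending this point to
\begin{equation}\label{transfer}
(s_1+h_1u_0,\,\dots,\,s_{p-1}+h_{p-1}u_0,\,h_pu_0;\;u_1,\dots,u_q),
\end{equation}
where $u_q$ is determined by
\begin{equation}\label{row}
s_0+(h_0-z)u_0+\sum_{k=1}^q h_{-k}u_k=0 .
\end{equation}
Let $\cH:=\bigwedge^q\C^d$, let $\vac\in\cH$ be the exterior product of
the last $q$ basis vectors, and put
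\[
A(h,z):=(-1)^qh_{-q}\,{\textstyle\bigwedge^q}\,t(h,z).
\]
The coefficient $h_{-q}$ occurs in $t$ only as the denominator of one row,
and every other $h_k$ occurs in exactly one entry. Hence $A$ is a
polynomial which is affine in each $h_k$ separately. In particular it is
defined for all $h\in\cL$.

Given $h^1,\dots,h^n$ and an interval of indices $J=\{i,\dots,j\}$, we
write
\[
A_J:=A(h^j,z)\cdots A(h^i,z),\qquad
D_J(z):=\det\big(T[h^i,\dots,h^j]-z\big).
\]
We abbreviate $A(h^j,z)$ to $A_j$ and $D_{\{1,\dots,n\}}$ to $D$. The next
lemma is a Grushin reduction in the sense of \cite{SZ}, of the kind
applied to the Jordan matrix in \cite{DH}.

\begin{lemma}\label{det}
We have $D_J(z)=\vac^TA_J\vac$.
\end{lemma}

\begin{proof}
We may take $J=\{1,\dots,n\}$ and, by continuity, assume that no
$h^j_{-q}$ vanishes. Let $\cP$ map $(y_1,\dots,y_{n+q})$ to the vector
consisting of $y_1,\dots,y_q$ followed by the $n$ numbers
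\[
\sum_{i<j}h^i_{j-i}y_i+(h^j_0-z)y_j+\sum_{k=1}^qh^j_{-k}y_{j+k},
\qquad 1\leq j\leq n .
\]
Then $\cP$ is lower triangular, with determinant $\prod_jh^j_{-q}$.
Deleting its first $q$ rows and last $q$ columns leaves
$T[h^1,\dots,h^n]-z$. If $E_{-+}$ is the bottom left $q\times q$ block of
$\cP^{-1}$, Jacobi's identity for complementary minors gives
\[
D(z)=(-1)^{nq}\det\cP\,\det E_{-+}.
\]
When the $n$ numbers above vanish, $E_{-+}$ maps $(y_1,\dots,y_q)$ to
$(y_{n+1},\dots,y_{n+q})$. Attach to the index $j$ the point of $\C^d$
with $s_m=\sum_{i<j}h^i_{j+m-i}y_i$ and $u_m=y_{j+m}$. The matrix
$t(h^j,z)$ carries it to the point attached to $j+1$, and $s=0$ when
$j=1$. Thus $E_{-+}$ is the bottom right block of
$t(h^n,z)\cdots t(h^1,z)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{span}
There exists $K$, depending only on $p$ and $q$, such that for every $z$
the products $A(h^K,z)\cdots A(h^1,z)$, with $h^j\in\cL$, span
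$\End(\cH)$.
\end{lemma}

\begin{proof}
If $h=\zeta^p+z-\zeta^{-q}$ then $t(h,z)$ is a cyclic permutation $S$ of
the $d$ basis vectors. Adding $w$ to $h_{1-q}$ replaces $S$ by $S(1+wE)$,
where $E$ is a matrix unit taking one basis vector to its predecessor in
the cycle. The products of $d$ transfer matrices therefore include all the
elementary matrices $S^{-j}(1+wE)S^j$, among them the identity. These
generate $SL_d(\C)$, which acts irreducibly on $\cH$. By Burnside's
theorem the span of the products of length $jd$ increases with $j$ to
$\End(\cH)$.
\end{proof}

\subsection{Frozen coefficients}

We call $(h,z)$ \emph{regular} if, for some $r>0$, the function
$h(\zeta)-z$ has no zeros and has winding number zero on $|\zeta|=r$. The
regular pairs form an open set. For fixed $h$ the remaining values of $z$
form the Schmidt--Spitzer set, which is a point or a finite union of
analytic arcs and their end points \cite[Chapter 11]{BG}. We need only the
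fact that it has zero area. Let $g(h,z)$ be the logarithm of the spectral
radius of $A(h,z)$.

\begin{lemma}\label{frozen}
If $(h,z)$ is regular then $A(h,z)$ has an algebraically simple eigenvalue
$\lambda$ whose modulus exceeds that of all the others. Its spectral
projection $\Pi=\Pi(h,z)$ satisfies $\vac^T\Pi\vac\neq0$. Moreover, for
each $h$ and almost every $z$,
\begin{equation}\label{pot}
g(h,z)=\int\log|z-w|\,\rmd\mu_h(w).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $h_ph_{-q}\neq0$. Of the $d$ solutions $\zeta_i$ of
$h(\zeta)=z$ exactly $q$, say $\zeta_1,\dots,\zeta_q$, lie in
$|\zeta|<r$. When the $\zeta_i$ are distinct, the sequences
$y_j=\zeta_i^{-j}$ give eigenvectors of $t(h,z)$ with eigenvalues
$1/\zeta_i$. By continuity these are the eigenvalues in all cases. The
eigenvalues of $A$ are thus $(-1)^qh_{-q}$ divided by products of $q$ of
the $\zeta_i$, and the largest is
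$\lambda=(-1)^qh_{-q}/(\zeta_1\cdots\zeta_q)$. Since
\[
h(\zeta)-z=\lambda\prod_{i\leq q}(1-\zeta_i/\zeta)
\prod_{i>q}(1-\zeta/\zeta_i),
\]
$\lambda$ is the geometric mean of $h-z$ on $|\zeta|=r$.

Near any regular pair this mean is continuous and non-zero, and a fixed
annulus $\theta r\leq|\zeta|\leq r$ with $\theta<1$ is free of zeros. The
other eigenvalues then have modulus at most $\theta|\lambda|$. Passing to
the limit removes the assumption $h_ph_{-q}\neq0$.

The strong Szeg\H{o} theorem states that the $m\times m$ Toeplitz
determinant of a Laurent polynomial with no zeros and winding number zero
on the unit circle is asymptotic to a non-zero constant times the $m$th
power of its geometric mean \cite[Chapter 2]{BG}. Replacing $\zeta$ by
$r\zeta$ does not change the determinant, so $\lambda^{-m}\vac^TA^m\vac$
has a non-zero limit, which is $\vac^T\Pi\vac$. It also follows that
$m^{-1}\log|\det(T_m(h)-z)|\to g(h,z)$ for almost every $z$. These
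functions converge in $L^1_{\rm loc}$ to the right side of (\ref{pot}), by
the definition of $\mu_h$.
\end{proof}

Let $\cK$ be a compact set of regular pairs, and define the cones
\[
\cC_\alpha(h,z):=\{v\in\cH:|v-\Pi v|\leq\alpha|v|\},\qquad
\cC'_\alpha(h,z):=\{\phi:|\phi-\phi\Pi|\leq\alpha|\phi|\},
\]
where $\phi$ denotes a row vector. The projection $\Pi$ is continuous on
$\cK$ and has rank one, so that
$|\phi\Pi v|=|\phi\Pi|\,|\Pi v|/\|\Pi\|$. We can therefore fix
$\alpha\in(0,1/2)$ such that, throughout $\cK$,
\begin{equation}\label{angle}
|\Pi\vac|\geq\alpha,\qquad |\vac^Tv|\geq\alpha|v|,\qquad
|\phi v|\geq\alpha|\phi||v|
\qquad(v\in\cC_\alpha,\ \phi\in\cC'_\alpha).
\end{equation}
We also fix $\kappa>0$ such that on $\cK$ the eigenvalues other than
$\lambda$ have modulus at most $\rme^{-3\kappa}|\lambda|$.

\begin{lemma}\label{cone}
For every $\eps>0$ there exist $m\geq1$ and $\eta>0$ with the following
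property. Let $(h,z),(h',z)\in\cK$ and $|h-h'|\leq\eta$. Let $B$ be a
product of $r$ matrices $A(h^j,z)$, where $m\leq r<2m$ and
$|h^j-h|\leq\eta$. If $|\Pi(h,z)v|\geq\alpha|v|$ then
\[
Bv\in\cC_{\alpha/2}(h',z),\qquad |Bv|\geq\rme^{r(g(h,z)-\eps)}|v| .
\]
The same holds for row vectors, and
$\|\bigwedge^2B\|\leq\rme^{2r(g(h,z)-\kappa)}$.
\end{lemma}

\begin{proof}
As $r\to\infty$ we have $\lambda^{-r}A^r\to\Pi$ and
$\rme^{-2r(g-\kappa)}\bigwedge^2A^r\to0$, uniformly on $\cK$. If $m$ is
large, all the inequalities therefore hold with a uniform margin when
$B=A(h,z)^r$ and $h'=h$. They persist for small $\eta$ by uniform
continuity.
\end{proof}

\begin{corollary}\label{quiet}
With the same notation, let $n$ be large and $|J|\geq m$. Suppose that
$(a(j/n),z)\in\cK$ and $|h^j-a(j/n)|\leq\eta/2$ for all $j\in J$. Then
\[
\log|D_J(z)|\geq\sum_{j\in J}g(a(j/n),z)-2\eps|J|+\log\alpha .
\]
\end{corollary}

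\begin{proof}
Cut $J$ into intervals with lengths in $[m,2m)$. Starting from $v=\vac$,
apply Lemma~\ref{cone} to each in turn, with $h$ equal to the value of $a$
at its first point. Then use (\ref{angle}), Lemma~\ref{det} and the
uniform continuity of $g$ on $\cK$.
\end{proof}

\subsection{Counting the eigenvalues}

The following criterion will be used for both random models. For a given
$k\geq1$ and $1\leq i\leq k$ put
\[
G_i(z):=\int_{(i-1)/k}^{i/k}g(a(x),z)\,\rmd x,\qquad G:=\sum_iG_i .
\]
By (\ref{pot}), $G$ is almost everywhere equal to the logarithmic
potential of $\mu_a$. Let $U_i$ be the open set of all $z$ such that
$(a(x),z)$ is regular for every $x\in[(i-1)/k,i/k]$. We write
$o_\Prob(n)$ for a term whose quotient by $n$ tends to zero in
probability.

\begin{proposition}\label{count}
For each $n$ let $h^1,\dots,h^n\in\cL$ be random, and suppose that
\begin{equation}\label{close}
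\frac1n\sum_{j=1}^n\E\log\big(1+|h^j-a(j/n)|\big)\to0 .
\end{equation}
Suppose that for each $k$ there are intervals $J_1,\dots,J_k$, depending
only on $n$ and $k$, such that the end points of $J_i/n$ converge to
$(i-1)/k$ and $i/k$, and such that the following conditions hold.
\begin{itemize}
\item[(A)] $W_{n,i}:=(G_i-n^{-1}\log|D_{J_i}|)_+$ tends to zero in
measure, with respect to area times probability, on bounded subsets of
$U_i$.
\item[(B)] For almost every $z$ we have
$\log|D(z)|\geq\sum_i\log|D_{J_i}(z)|-o_\Prob(n)$.
\end{itemize}
Then the eigenvalue distribution $\nu_n$ of $T[h^1,\dots,h^n]$ converges
weakly, in probability, to $\mu_a$.
\end{proposition}

\begin{proof}
For $f\in C_c^\infty(\C)$, Green's formula gives
\[
\int f\,\rmd\nu_n-\int f\,\rmd\mu_a
=\frac1{2\pi}\int\Delta f\;\big(n^{-1}\log|D|-G\big).
\]
Since all the measures have mass one, it is enough to show that
$\E\int_\Omega|n^{-1}\log|D|-G|\to0$ for every disc $\Omega$.

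We begin with the upper bound. Fix $\eps>0$ and $z$ with $G(z)>-\infty$.
The functions
\[
g_m(x):=\max\{m^{-1}\log\|A(a(x),z)^m\|,\,-m\}
\]
decrease to $g(a(x),z)$ as $m$ runs through the powers of $2$. Choose $m$
with $\int g_m<G(z)+\eps$. Because $A$ is a polynomial, there is a
constant $C$ such that
\[
\log\|A(b^m,z)\cdots A(b^1,z)\|\leq mg_m(x)+\eps
+C\sum_{j=1}^m\log(1+|b^j-a(x)|)
\]
for all $x\in[0,1]$ and $b^j\in\cL$. We apply this to consecutive groups
of $m$ factors in Lemma~\ref{det}; the fewer than $m$ factors left over
contribute $o(n)$ in expectation. By (\ref{close}), and since $\eps$ is
arbitrary, $\E(n^{-1}\log|D(z)|-G(z))_+\to0$. On $\Omega$ this expectation
is at most $C+|G(z)|$, so its integral also tends to zero.

For the lower bound, the negative part of $\log|z-w|$ has norm
$(\pi/2)^{1/2}$ in $L^2(\C)$, whatever the value of $w$. Since $\pm D_J$
is monic of degree $|J|$, we always have
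\begin{equation}\label{monic}
\big\|(\log|D_J|)_-\big\|_{L^2(\C)}\leq2|J| .
\end{equation}
Also $g(a(x),z)$ is bounded above on $[0,1]\times\Omega$. Hence
$W_n:=(G-n^{-1}\log|D|)_+$ is bounded in $L^2(\Omega)$, and
$\|W_{n,i}\|_{L^2(\Omega)}\leq C/k$ for large $n$, where $C$ is not random
and does not depend on $k$. By (B), $(W_n-\sum_iW_{n,i})_+$ tends to zero
in measure, and therefore in $L^1$. Using (A) on $\Omega\cap U_i$ and the
Schwarz inequality on the rest of $\Omega$, we obtain
\begin{equation}\label{last}
\limsup_{n\to\infty}\E\int_\Omega W_n
\leq C\max_i|\Omega\setminus U_i|^{1/2}.
\end{equation}
For each $x$ there is a compact subset of $\Omega$, of area as close to
$|\Omega|$ as we wish, on which $(a(x),z)$ is regular. It remains so for
nearby $x$. By the compactness of $[0,1]$, the right side of (\ref{last})
tends to zero as $k\to\infty$.
\end{proof}

\subsection{Joining two determinants}

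For the rest of this section $\sigma=\sigma_n$ and
$h^j=a(j/n)+\sigma\xi^j$, where all the coefficients of the $\xi^j\in\cL$
are independent copies of $\xi$. Then $T[h^1,\dots,h^n]$ is the matrix of
Theorem~\ref{main}. Let $K$ be as in Lemma~\ref{span} and put
$N:=K(d+1)$.

\begin{lemma}\label{kick}
For $z$ in a bounded set and $\sigma\leq1$ there is a constant $c>0$ such
that, for every interval $J$ of length $K$ and all fixed $\phi$ and $v$,
\[
\Prob\big[\,|\phi A_Jv|\geq c\,\sigma^N|\phi||v|\,\big]\geq c .
\]
\end{lemma}

\begin{proof}
Let $|\phi|=|v|=1$. For $b^1,\dots,b^K\in\cL$ the polynomial
\[
(w^1,\dots,w^K)\mapsto\phi A(b^K+w^K,z)\cdots A(b^1+w^1,z)v
\]
is affine in each of its $N$ scalar variables, and is non-zero by
Lemma~\ref{span}. By compactness its largest coefficient is bounded below
when $z$ and the $b^j$ are bounded. Hence $\phi A_Jv$ is a multi-affine
polynomial $f$ in $N$ copies of $\xi$, with a coefficient of modulus at
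least $c_1\sigma^N$.

Choose bounded Borel sets $S_0,S_1\subset\C$, a positive distance apart,
each of which contains $\xi$ with probability at least $\theta>0$. If
$w_i^0\in S_0$ and $w_i^1\in S_1$, interpolation in one variable at a time
shows that $|f|\geq c_2\sigma^N$ at one of the $2^N$ points of
$\prod_i\{w_i^0,w_i^1\}$. Now draw the $w_i^0$ and $w_i^1$ independently
from the law of $\xi$ conditioned on $S_0$ and $S_1$. Some fixed choice of
superscripts succeeds with probability at least $2^{-N}$. Therefore
$\Prob[|f|\geq c_2\sigma^N]\geq(\theta/2)^N$.
\end{proof}

It follows from (\ref{moment}) that
$\log(1/\sigma)\,\Prob[|\xi|>\sigma^{-1/2}]\to0$. Together with
(\ref{size}) this allows us to choose integers $\ell=\ell_n$ such that
\begin{equation}\label{ell}
\frac{\ell}{\log(1/\sigma)}\to\infty,\qquad\frac{\ell}{n}\to0,\qquad
\tau:=(d+1)\,\ell\,\Prob[|\xi|>\sigma^{-1/2}]\to0 .
\end{equation}
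We call an interval \emph{quiet} if $|\xi^j|\leq\sigma^{-1/2}$ throughout
it. An interval of length $\ell$ is quiet with probability at least
$1-\tau$.

The next lemma turns the small probability in Lemma~\ref{kick} into a
probability close to one. The use of noise to push a vector towards the
most expanded direction is familiar from the stability theory of Lyapunov
exponents \cite{LY}. The use of overlapping intervals is related to the
avalanche principle \cite{GSch}; here it allows the $A_j$ to be singular.

\begin{lemma}\label{join}
Let $\cK$ be a compact set of regular pairs, and let $\eta$ be given by
Lemma~\ref{cone} with $\eps=\kappa/2$. There exists $C$ such that the
following holds for all large $n$. Let $(h,z)\in\cK$ and $M\geq2$, and let
$I$ be an interval of length $M\ell$ on which $|a(j/n)-h|\leq\eta/2$.
Given an interval $J\supseteq I$, form $J'$ by deleting the part of $J$ to
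the right of $I$, and $J''$ by deleting the part to the left of $I$. Then,
with probability at least $1-C/M$,
\begin{equation}\label{joineq}
|D_J|\geq\alpha\,|D_{J'}|\,|D_{J''}|\prod_{j\in I}(1+\|A_j\|)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Divide $I$ into $M$ segments of length $\ell$. For $0\leq i\leq M$ cut the
product $\vac^TA_J\vac$ after the first $i$ segments, so that
\[
D_J=\phi_iv_i .
\]
The vector $v_i$ depends on the earlier indices and the row vector
$\phi_i$ on the later ones. All cones below are those of $(h,z)$. They
contain the zero vector.

If $v_{i-1}\in\cC_\alpha$ and the $i$th segment is quiet, then
$v_i\in\cC_\alpha$ by Lemma~\ref{cone}. Now let $v=v_{i-1}$ be any
non-zero vector. Write $v_i=BYv$, where $Y$ is the product of the first
$K$ factors of the segment and $B$ is the product of the others. Condition
on the noise in $B$, and suppose that it is quiet. If $w$ is a unit vector
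in the range of $\Pi$, then $Bw\in\cC_{\alpha/2}$ and
\[
\|B\|\geq|Bw|\geq\rme^{(\ell-K)(g-\kappa/2)},\qquad
\|{\textstyle\bigwedge^2}B\|\leq\rme^{2(\ell-K)(g-\kappa)} .
\]
Lemma~\ref{kick}, with $\phi$ given by a leading singular vector of $B$,
shows that $|BYv|\geq c\sigma^N\|B\||v|$ with probability at least $c$. If
this happens and the whole segment is quiet, then $|Yv|\leq C|v|$ and
\[
\frac{|BYv\wedge Bw|}{|BYv|\,|Bw|}
\leq C\sigma^{-N}\rme^{-\kappa(\ell-K)} .
\]
The right side tends to zero by (\ref{ell}), so $v_i\in\cC_\alpha$ if $n$
is large. Thus, given the noise before the $i$th segment,
$v_i\in\cC_\alpha$ always has probability at least $c':=c/2$.

Let $\chi_i$ be the indicator of the event $v_i\notin\cC_\alpha$. We have
shown that its conditional expectation, given the noise before the $i$th
segment, is at most $\tau+(1-c')\chi_{i-1}$. Summing over $i$ yields
\[
c'\sum_{i=1}^M\chi_i\leq\tau M+1+S,
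\]
where $S$ is a sum of martingale differences and $\E S^2\leq M$. Since
$\tau\leq c'/8$ for large $n$, Chebyshev's inequality gives
$\sum\chi_i<M/4$ with probability at least $1-C/M$.

The same argument, run from right to left, applies to the $\phi_i$. With
probability at least $1-C/M$ there is therefore an $i$ such that
$v_i\in\cC_\alpha$ and $\phi_i\in\cC'_\alpha$. For this $i$ we have
$|D_J|\geq\alpha|\phi_i||v_i|$ by (\ref{angle}). Finally
$D_{J'}=\vac^Tv_M$ and $D_{J''}=\phi_0\vac$, so that
\[
|D_{J'}|\,|D_{J''}|\leq|v_i|\,|\phi_i|\prod_{j\in I}\|A_j\| .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
We verify the hypotheses of Proposition~\ref{count}. Condition
(\ref{close}) follows from (\ref{moment}) by dominated convergence. We
also have $\E\log(1+\|A_j\|)\leq C$ for $z$ in a bounded set.

Put $M:=\lceil(n/\ell)^{1/2}\rceil$, so that $M\to\infty$ and
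$M\ell=o(n)$. For $0<i<k$ let $I_i$ be the interval of length $M\ell$
starting at $\lfloor ni/k\rfloor$. Let $J_i$ run from the first point of
$I_{i-1}$ to the last point of $I_i$, except that $J_1$ starts at $1$ and
$J_k$ ends at $n$. For almost every $z$ all the pairs $(a(i/k),z)$ are
regular. Applying Lemma~\ref{join} at each $I_i$ in turn proves (B).

Condition (A) does not follow directly from Corollary~\ref{quiet}, because
$J_i$ need not be quiet. Let $U\subset U_i$ be a closed disc. For large
$n$ the pairs $(a(j/n),z)$ with $j\in J_i$ and $z\in U$ lie in a fixed
compact set $\cK$ of regular pairs. For intervals $J\subseteq J_i$ put
\[
V_J(z):=\Big(\sum_{j\in J}g(a(j/n),z)-\log|D_J(z)|\Big)_+,\qquad
\rho(J):=\frac1{|J|}\,\E\int_UV_J .
\]
By (\ref{monic}) we have $\|V_J\|_{L^2(U)}\leq C|J|$, and hence
$\rho(J)\leq C$.

Fix $L\geq100$ and suppose that $|J|\geq L\ell$. Apply Lemma~\ref{join}
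with $M=\lceil(|J|/\ell)^{1/2}\rceil$ and with $I$ in the middle of $J$.
This is permitted because $|I|\leq2(n\ell)^{1/2}=o(n)$. Where
(\ref{joineq}) holds we have
\[
V_J\leq V_{J'}+V_{J''}+C|I|+\sum_{j\in I}\log(1+\|A_j\|).
\]
By the Schwarz inequality, the set on which it fails contributes at most
$C|J|M^{-1/2}$ to $\E\int_UV_J$. Since $|J'|+|J''|=|J|+|I|$, it follows
that
\[
\rho(J)\leq\max\{\rho(J'),\rho(J'')\}+C(\ell/|J|)^{1/4}.
\]
The lengths of $J'$ and $J''$ lie between $|J|/2$ and $2|J|/3$. We iterate
from $J_i$ until the length drops below $L\ell$. The errors are dominated
by a geometric series, so
\[
\rho(J_i)\leq\max\{\rho(J):L\ell/2\leq|J|<L\ell\}+CL^{-1/4},
\]
where $C$ does not depend on $L$ or $n$.

Each interval in this maximum is quiet with probability at least
$1-L\tau$. Given $\eps>0$, Corollary~\ref{quiet} shows that
$V_J\leq3\eps|J|$ on $U$ if $J$ is quiet and $n$ is large. The maximum is
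therefore at most $3\eps|U|+CL\tau$. Letting $n\to\infty$, then
$\eps\to0$ and $L\to\infty$, we obtain $\rho(J_i)\to0$. The Riemann sums
$n^{-1}\sum_{j\in J_i}g(a(j/n),z)$ converge to $G_i$ uniformly on $U$, so
$\E\int_UW_{n,i}\to0$. Countably many such discs cover $U_i$, and (A)
follows.
\end{proof}

\section{Exponentially small perturbations}\label{small}

\subsection{A nilpotent example}

\begin{example}\label{spin}
Let
\begin{equation}\label{spinsymbol}
a(x)(\zeta):=x\zeta+(1-2x)-(1-x)\zeta^{-1}.
\end{equation}
The segments of Corollary~\ref{tri} are the vertical chords of the unit
disc, and $\mu_a$ has the density
\[
\frac1{2\pi\sqrt{1-|z|^2}},\qquad|z|<1 .
\]
Nevertheless $T_n(a)+n^{-1}$ is nilpotent. To see this, let $S_1,S_2,S_3$
be the spin matrices of the $n$-dimensional irreducible unitary
representation of $SU(2)$. Thus $S_3$ is diagonal with entries
$(n+1)/2-j$, while $S_1$ is symmetric and tridiagonal, with zero diagonal
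and off-diagonal entries $\frac12\sqrt{j(n-j)}$.

The matrices $T_n(a)+n^{-1}$ and $(2/n)(S_3+iS_1)$ have the same diagonal
and the same products of opposite off-diagonal entries. They are therefore
conjugate by a diagonal matrix, the ratios of whose consecutive entries
have modulus between $n^{-1/2}$ and $n^{1/2}$. A rotation permuting the
three axes cyclically shows that $(2/n)(S_3+iS_1)$ is unitarily equivalent
to $W:=(2/n)(S_1+iS_2)$. This is a weighted Jordan matrix, with weights
\[
w_j=\frac2n\sqrt{j(n-j)}=\sqrt{1-(1-2j/n)^2},\qquad1\leq j<n .
\]
\end{example}

\subsection{The location of the eigenvalues}

We may regard (\ref{spinsymbol}) as a symbol with values in $\cL$ for any
$p,q\geq1$. If $\sigma_n\to0$ but (\ref{size}) fails, the hypothesis of
the next theorem holds for some $\gamma$.

\begin{theorem}\label{sharp}
Let $a$ be given by (\ref{spinsymbol}) and let $\xi$ satisfy
(\ref{moment}). Suppose that $\sigma_n\leq\rme^{-\gamma n}$ along a
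subsequence, where $\gamma>0$. Along that subsequence, with probability
tending to one, every eigenvalue $z$ of $T_n(a)+\sigma_nX_n$ satisfies
\[
|z+n^{-1}|<\exp(-\gamma^{2/3}).
\]
In particular the eigenvalue distributions do not converge to $\mu_a$ in
probability.
\end{theorem}

\begin{proof}
We sum the finite Neumann series, as is done for the unweighted Jordan
matrix in \cite[Lemma 1]{DH}. We have $w_j\leq\exp(-(1-2j/n)^2/2)$, and
the sum of $(1-2j/n)^2$ over any $k$ consecutive integers is at least
$(k^3-k)/(3n^2)$. Hence $\|W^k\|\leq2\exp(-k^3/(6n^2))$ for $k<n$. Put
$s:=\gamma^{2/3}$. The maximum of $su-u^3/6$ over $u\geq0$ is
$2\sqrt2\,\gamma/3<0.95\gamma$. For $|z|\geq\rme^{-s}$ we deduce that
\[
\|(W-z)^{-1}\|\leq\sum_{k<n}\rme^{s(k+1)}\|W^k\|
\leq2n\,\rme^{s+0.95\gamma n}.
\]
By (\ref{moment}), all the entries of $X_n$ have modulus at most
$\rme^{0.01\gamma n}$ with probability tending to one. The similarity of
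Example~\ref{spin} then takes $T_n(a)+n^{-1}+\sigma_nX_n$ to $W+E$, where
$\|E\|\leq Cn^d\rme^{-0.99\gamma n}$. For large $n$ the matrix $W+E-z$ is
therefore invertible whenever $|z|\geq\rme^{-s}$. The last statement
follows because $\mu_a$ gives positive mass to every annulus $r<|z|<1$.
\end{proof}

\section{Random sampling}\label{sampling}

Let $x_1<\dots<x_n$ be the order statistics of $n$ independent uniform
points of $[0,1]$.

\begin{theorem}\label{sample}
If the coefficients of $a$ are real analytic, complex-valued functions on
$[0,1]$, then the eigenvalue distribution of $T[a(x_1),\dots,a(x_n)]$
converges weakly, in probability, to $\mu_a$.
\end{theorem}

This applies to Example~\ref{spin}. Moving the sampling points by about
$n^{-1/2}$ spreads its single eigenvalue over the whole unit disc.

The randomness now moves each $h^j$ only along a curve in $\cL$, so
Lemma~\ref{span} is not available. As in the theory of random matrix
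products \cite{GM}, we replace it by information about a Zariski closure.

\subsection{The group of transfer matrices}

Let $\delta\in\cL$, and write $\delta=\delta_++\delta_-$, where $\delta_+$
consists of the positive powers of $\zeta$. We call $(h,\delta)$
\emph{exceptional} if $\delta=0$, or if $p=q$ and for some $c\neq0$
\begin{equation}\label{exc}
\delta_0=0,\qquad h_{-k}=c^kh_k,\qquad\delta_{-k}=-c^k\delta_k
\qquad(1\leq k\leq p).
\end{equation}

\begin{lemma}\label{roots}
Suppose that $h_ph_{-q}\neq0$, that the integers $k$ with $h_k\neq0$ have
greatest common divisor $1$, and that $(h,\delta)$ is not exceptional. For
almost every $z$ the $d$ solutions $\zeta_i$ of $h(\zeta)=z$ have distinct
moduli and satisfy
\[
\delta_+(\zeta_i)+\delta_-(\zeta_k)\neq0\qquad(i\neq k).
\]
\end{lemma}

\begin{proof}
Away from finitely many $z$ the solutions are distinct and locally
holomorphic. If $|\zeta_i|=|\zeta_k|$ on a set of positive area, then
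$\zeta_i/\zeta_k$ is locally a constant $\omega\neq1$. This gives
$h(\omega\zeta)=h(\zeta)$, contrary to the second hypothesis.

Suppose that $\delta_+(\zeta_1)+\delta_-(\zeta_2)=0$ on a set of positive
area. The identity then holds on a compact connected Riemann surface on
which $\zeta_1$, $\zeta_2$ and $z=h(\zeta_1)=h(\zeta_2)$ are non-constant
meromorphic functions. Since $\delta\neq0$, neither of $\delta_\pm$ is
constant. Hence $\zeta_1=\infty$ exactly where $\zeta_2=0$. The poles of
$z$ are the points at which $\zeta_1\in\{0,\infty\}$, and equally those at
which $\zeta_2\in\{0,\infty\}$. So $\zeta_1=0$ exactly where
$\zeta_2=\infty$.

If $z$ has degree $\nu$, then $\zeta_1$ and $\zeta_2$ have degree $\nu/d$.
The total order of the poles of $z$ on the set
$\{\zeta_1=\infty\}=\{\zeta_2=0\}$ is thus equal to both $p\nu/d$ and
$q\nu/d$. Therefore $p=q$. It follows that $\zeta_1\zeta_2$ has no zeros
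or poles, and is a constant $c$. We obtain $h(c/\zeta)=h(\zeta)$ and
$\delta_-(c/\zeta)=-\delta_+(\zeta)$, which is (\ref{exc}).
\end{proof}

We use the following theorem of Cartan, proved in \cite{GQS}. \emph{If a
complex Lie algebra of $d\times d$ matrices acts irreducibly on $\C^d$ and
contains a matrix of rank one, then its derived algebra is either
$\mathfrak{sl}_d$ or the symplectic algebra of a non-degenerate
alternating form.}

\begin{lemma}\label{group}
Suppose that $h=a(x)$ and $\delta=a'(x)$ satisfy the hypotheses of
Lemma~\ref{roots} for some $x$. Put $Y:=\{y:a_p(y)a_{-q}(y)\neq0\}$,
$A(y):=A(a(y),z)$ and $K_1:=(\dim\cH)^4$. For almost every $z$ there exist
a projection $P$ on $\cH$ and a constant $C$ such that
\begin{itemize}
\item[(i)] $P$ commutes with $A(y)$ for $y\in Y$, and
$\|B\|\leq C\|BP\|$ for every product $B$ of such matrices;
\item[(ii)] $P\vac\neq0$ and $\vac^TP\neq0$;
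\item[(iii)] the span of the products $A(y_{K_1})\cdots A(y_1)$, with
$y_j\in Y$, contains $P\,\End(\cH)P$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $z$ as in Lemma~\ref{roots} and such that $(h,z)$ is regular. Write
$t(y):=t(a(y),z)$, which is invertible for $y\in Y$, and put $t:=t(x)$.
Let $H$ be the Zariski closure of the group generated by the matrices
$t^{-j-1}t(y)t^j$, where $j\in\Z$ and $y\in Y$. It is normalized by every
$t(y)$, and its Lie algebra $\fh$ contains $X:=t^{-1}t'(x)$.

Let $\beta$ be the basis vector belonging to the coordinate $s_0$, and let
$\psi$ be the functional $u_0$. The basis vector belonging to $s_m$ is
$t^{-m}\beta$, and $u_k=\psi t^k$ for $0\leq k\leq q$. Differentiating
(\ref{transfer}) and (\ref{row}) therefore gives
\[
X=\delta_+(t^{-1})\,\beta\psi+\beta\psi\,\delta_-(t^{-1}).
\]
Choose eigenvectors $f_i$ with $t^{-1}f_i=\zeta_if_i$ and $\psi f_i=1$,
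where $|\zeta_1|<\dots<|\zeta_d|$. By (\ref{transfer}) the vectors
$t^j\beta$, $-p<j\leq q$, span $\C^d$. Hence all the coordinates $\beta_i$
of $\beta$ in this basis are non-zero, and Lemma~\ref{roots} yields
\[
X_{ik}=\beta_i\big(\delta_+(\zeta_i)+\delta_-(\zeta_k)\big)\neq0
\qquad(i\neq k).
\]

Let $X_\omega$ be the matrix obtained from $X$ by keeping only the entries
with $\zeta_i/\zeta_k=\omega$. Since $\fh$ is invariant under conjugation
by $t$, it contains every $X_\omega$. The ratio $\zeta_1/\zeta_d$ occurs
only once, so $\fh$ contains the matrix unit $E_{1d}$. Moreover $\fh$ is
irreducible. Indeed, if an invariant subspace contains a vector with
non-zero $d$th coordinate, then it contains $f_1$, and hence every
$X_{\zeta_i/\zeta_1}f_1=X_{i1}f_i$. Otherwise each of its vectors $v$
satisfies $0=(X_{\zeta_d/\zeta_k}v)_d=X_{dk}v_k$ for all $k<d$, and so
vanishes.

By Cartan's theorem there are two cases. In the first,
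$H\supseteq SL_d(\C)$. We put $P=1$, and (i) is trivial. In the second,
$H$ contains a symplectic group $Sp$ which is normalized by each $t(y)$.
The invariant form is unique up to a factor, so each $t(y)$ is a scalar
multiple of an element of $Sp$. Choose a symplectic basis
$b_1,\dots,b_d$, in which $b_i$ is paired with $b_{d+1-i}$. Then
$b:=b_1\wedge\dots\wedge b_q$ is a highest weight vector, and its weight
occurs only once in $\cH$. It therefore generates an irreducible
$Sp$-module of multiplicity one. Let $P$ be the equivariant projection
onto this module. If we declare the $b_i$ orthonormal, every element of
$Sp$ can be written as $k_1\Delta k_2$, where $k_1,k_2\in Sp$ are unitary
and $\Delta$ is diagonal with non-increasing positive entries. Its $q$th
exterior power attains its norm at $(\bigwedge^qk_2^{-1})b$, which lies in
the range of $P$. This proves (i).

Applying (i) to $\lambda^{-m}A(x)^m$ and letting $m\to\infty$ gives
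$\Pi P\neq0$. Since $\Pi$ has rank one and commutes with $P$, we have
$\Pi=P\Pi P$. Now (ii) follows from $\vac^T\Pi\vac\neq0$.

Finally put $A:=A(x)$ and $Z_j(y):=A^{-j-1}A(y)A^j$. The algebra $\cB$
generated by these matrices is the span of $\bigwedge^qH$. In both cases
the range of $P$ is an irreducible summand of multiplicity one for a
semisimple subgroup of $H$, so $\cB\supseteq P\,\End(\cH)P$. We have
$Z_j(x)=1$ and
\[
A(y_{K_1})\cdots A(y_1)=A^{K_1}Z_{K_1-1}(y_{K_1})\cdots Z_0(y_1).
\]
Let $r:=(\dim\cH)^2$. By the Cayley--Hamilton theorem, applied to
conjugation by $A$, the span of the $Z_j(y)$ is unchanged if $j$ is
restricted to any $r$ consecutive integers. Also $\cB$ is spanned by
products of at most $r$ generators. Since $K_1=r^2$, the products above
span $A^{K_1}\cB$. This proves (iii), because $A$ is invertible and
commutes with $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{sample}}

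\begin{proof}
If the matrix is triangular, the result is the law of large numbers for
the $a_0(x_j)$. Otherwise we decrease $p$ and $q$ until neither $a_p$ nor
$a_{-q}$ vanishes identically. Let $m$ be the greatest common divisor of
the $k$ with $a_k\not\equiv0$. The matrix is a direct sum of $m$ matrices
of the same form, in which $\zeta^m$ is replaced by $\zeta$ and only every
$m$th sampling point is used. The frozen Toeplitz matrices split in the
same way, so $\mu_a$ is unchanged. We treat one summand, keeping the
notation $a$, $n$ and $x_j$. The greatest common divisor is now $1$, and
$\max_j|x_j-j/n|\to0$ in probability. Hence (\ref{close}) holds, and
Corollary~\ref{quiet} gives condition (A) of Proposition~\ref{count} for
any admissible choice of the $J_i$.

Suppose that no $x$ satisfies the hypothesis of Lemma~\ref{group}. By
analyticity, either $a$ is constant or (\ref{exc}) holds for
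$(a(x),a'(x))$ at all but finitely many $x$. In the latter case $a_0$ and
all the products $a_ka_{-k}$ have zero derivative. Replacing $\zeta$ by
$c^{1/2}\zeta$ turns $a(x)$ into a symmetric Laurent polynomial, whose
coefficients $a_0$ and $\pm\sqrt{a_ka_{-k}}$ can take only finitely many
values. Such a rescaling does not affect regularity. In both cases,
therefore, almost every $z$ is regular for all $x\in[0,1]$. The right side
of (\ref{last}) then vanishes for $k=1$ and $J_1=\{1,\dots,n\}$, for which
(B) is trivial. This proves the theorem in that situation.

We may now assume that Lemma~\ref{group} applies, and it remains to prove
(B). Remove from $\{1,\dots,n\}$ intervals $I_0,\dots,I_k$ of length
$K_1$, one at each end and one starting at each $\lfloor ni/k\rfloor$ with
$0<i<k$. Let $J_1,\dots,J_k$ be the intervals between them. Fix $z$ as in
Lemma~\ref{group}, and condition on all the points of the original sample
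except the $N_1:=(k+1)K_1$ points indexed by the $I_i$. Almost surely all
the points lie in $Y$. Then
\[
D(z)=\vac^TA_{I_k}A_{J_k}A_{I_{k-1}}\cdots A_{J_1}A_{I_0}\vac
\]
is a function $F$ of the $N_1$ free points, defined by this formula on the
whole of $[0,1]^{N_1}$.

By (iii), every matrix $PQP$ with $\|Q\|\leq1$ is a linear combination,
with bounded coefficients, of a fixed finite set of products of length
$K_1$. We substitute such matrices for the $A_{I_i}$, choosing each $Q$ of
rank one so as to match the leading singular vectors of its neighbours.
With (i) and (ii) this gives
\begin{equation}\label{sup}
\sup|F|\geq c_1|\vac^TP|\,|P\vac|\prod_{i=1}^k\|A_{J_i}P\|
\geq c_2\prod_{i=1}^k|D_{J_i}(z)|,
\end{equation}
where $c_2>0$ does not depend on $n$ or on the sample.

The function $F$ belongs to a fixed finite-dimensional space of analytic
functions on $[0,1]^{N_1}$. For the non-zero elements of such a space
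there are constants $C,c>0$ such that
\begin{equation}\label{sublevel}
\big|\{|F|\leq\eps\sup|F|\}\big|\leq C\eps^c\qquad(0<\eps<1).
\end{equation}
Indeed, at any point some directional derivative of ${\rm Re}\,F$ or
${\rm Im}\,F$, possibly of order zero, is non-zero. It stays bounded away
from zero for nearby points and nearby $F$. Van der Corput's sublevel
estimate along lines gives (\ref{sublevel}) locally, and compactness of
the cube and of the unit sphere of the space makes it uniform.

With probability tending to one, all the spacings of the original sample,
including those at $0$ and $1$, exceed $n^{-3}$. When the fixed points
have this property, the conditional density of the free points is at most
$Cn^{3N_1}$. Taking $\eps=\rme^{-\sqrt n}$ in (\ref{sublevel}) and using
(\ref{sup}), we find that
\[
|D(z)|\geq c_2\,\rme^{-\sqrt n}\prod_{i=1}^k|D_{J_i}(z)|
\]
with probability tending to one. This is (B), and
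Proposition~\ref{count} completes the proof.
\end{proof}

\Note The sampling model is posed in \cite{GS} for continuous symbols. Our
proof of Theorem~\ref{sample} depends on analyticity, in particular
through (\ref{sublevel}), and we do not know whether that theorem holds
for every continuous symbol. No such restriction applies to
Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{BPZ} A. Basak, E. Paquette and O. Zeitouni, Regularization of
non-normal matrices by Gaussian noise: the banded Toeplitz and twisted
Toeplitz cases, Forum Math. Sigma 7 (2019), e3.

\bibitem{BG} A. B\"ottcher and S. M. Grudsky, \emph{Spectral Properties of
Banded Toeplitz Matrices}, SIAM, Philadelphia, 2005.

\bibitem{BLM} A. Bourget, A. A. Loya and T. McMillen, Spectral asymptotics
for Kac--Murdock--Szeg\H{o} matrices, Japan. J. Math. 13 (2018), 67--107.

\bibitem{DH} E. B. Davies and M. Hager, Perturbations of Jordan matrices,
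J. Approx. Theory 156 (2009), 82--94.

\bibitem{GS} D. Giandinoto and B. Shapiro, Structured random perturbations
of tridiagonal twisted Toeplitz matrices, arXiv:2604.20617 (2026).

\bibitem{GK} I. Ya. Goldsheid and B. A. Khoruzhenko, The Thouless formula
for random non-Hermitian Jacobi matrices, Israel J. Math. 148 (2005),
331--346.

\bibitem{GM} I. Ya. Goldsheid and G. A. Margulis, Lyapunov indices of a
product of random matrices, Russian Math. Surveys 44:5 (1989), 11--71.

\bibitem{GSch} M. Goldstein and W. Schlag, H\"older continuity of the
integrated density of states for quasi-periodic Schr\"odinger equations
and averages of shifts of subharmonic functions, Ann. of Math. 154 (2001),
155--203.

\bibitem{GQS} V. Guillemin, D. Quillen and S. Sternberg, The
classification of the irreducible complex algebras of infinite type,
J. Analyse Math. 18 (1967), 107--112.

\bibitem{Hi} I. I. Hirschman, Jr., The spectra of certain Toeplitz
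matrices, Illinois J. Math. 11 (1967), 145--159.

\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H{o}, On the eigenvalues
of certain Hermitian forms, J. Rational Mech. Anal. 2 (1953), 767--800.

\bibitem{KR} A. B. J. Kuijlaars and P. Rom\'an, Recurrence relations and
vector equilibrium problems arising from a model of non-intersecting
squared Bessel paths, J. Approx. Theory 162 (2010), 2048--2077.

\bibitem{KVA} A. B. J. Kuijlaars and W. Van Assche, The asymptotic zero
distribution of orthogonal polynomials with varying recurrence
coefficients, J. Approx. Theory 99 (1999), 167--197.

\bibitem{LY} F. Ledrappier and L.-S. Young, Stability of Lyapunov
exponents, Ergodic Theory Dynam. Systems 11 (1991), 469--484.

\bibitem{No} L. No\"el, Probabilistic Weyl law for twisted Toeplitz
matrices with rough symbols, arXiv:2604.07370 (2026).

\bibitem{SS} P. Schmidt and F. Spitzer, The Toeplitz matrices of an
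arbitrary Laurent polynomial, Math. Scand. 8 (1960), 15--38.

\bibitem{SV} J. Sj\"ostrand and M. Vogel, Toeplitz band matrices with
small random perturbations, Indag. Math. 32 (2021), 275--322.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, Elementary linear algebra for
advanced spectral problems, Ann. Inst. Fourier 57 (2007), 2095--2141.

\end{thebibliography}
\end{document}
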